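\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\ee{{\rm e}}
\def\dd{{\rm d}}
\def\Tr{{\rm Tr}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}
\def\cO{{\cal O}}
\def\vev#1{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Causality of the Schwinger-Dyson operator:\\[2mm]
bulk operators at finite $N$ and any coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Lifschytz and Periwal proposed that the Schwinger-Dyson operator of a gauge theory is a Wheeler-DeWitt operator. They used it to define bulk operators, whose locality they checked for a free field. We prove that in lattice gauge theory this operator has a light cone, and that it generates a many-fingered time for well separated observables. The estimates are independent of the coupling, of $N$ and of the volume. They give bulk operators that can be reconstructed from a finite boundary region, with an error exponentially small in the inverse lattice spacing. They also give sharp relations between radial and transverse clustering.
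\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{ads} a gauge theory describes gravity in a space with one more non-compact dimension. Gravity is causal and has no preferred slicing. Neither property of the extra dimension is visible in the gauge theory action, and one would like to know how much of this structure follows from the action alone.

Building on work on loop equations and noncritical strings \cite{loops}, Lifschytz and Periwal \cite{lp} made a concrete proposal. They identified the second-order Schwinger-Dyson (SD) operator $H$, which generates stochastic quantization (SQ) \cite{pw}, with the Wheeler-DeWitt operator of the dual theory. They then took $\cO(t)=\ee^{-tH}\cO\ee^{tH}$ as bulk operators. The identification rested on a structural analogy. The size of $\cO(t)$ was computed for a free scalar and asserted to behave similarly with interactions, and radial clustering was argued from general features of relaxation.

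Later work has mostly started from the bulk. Local bulk fields have been constructed order by order in $1/N$ \cite{hkll}, and solutions of the Wheeler-DeWitt equation have been obtained by deforming the boundary theory \cite{wdw}. Stochastic time has been matched to the radial coordinate with a Langevin action derived from the bulk on-shell action \cite{sq}, most recently for bulk Yang-Mills fields at tree level \cite{alb}. Deterministic flows give another kind of smeared operator \cite{flow}. None of these controls the operator $H$ of an interacting boundary gauge theory.

The rigorous results on such operators are of two kinds. Bounds of Lieb-Robinson type \cite{lr}, used for lattice Yang-Mills theory in \cite{szz}, confine $\cO(t)$ to a distance of order $t/a$, where $a$ is the lattice spacing. This says nothing as $a\to0$. For frustration-free Hamiltonians with bounded local terms, Gosset and Huang \cite{gh} bounded the correlation length by the inverse square root of the global gap. Masaoka, Soejima and Watanabe \cite{msw} deduced that a critical system of size $L$ has a gap at most of order $(\log L)^2/L^2$. These results concern the gap rather than $\cO(t)$, and they depend on the norms of the local terms, which are infinite here.

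We show in this paper that $H$ obeys the same weighted estimates as a free Laplacian with velocity $v$. This is our main result, equation (\ref{main}). For the Wilson action in $d\le4$ one can take $v^2=3/2$, whatever the gauge group, coupling and volume. There are three consequences. First, $\cO(t)$ has size at most of order $\sqrt t$, with Gaussian tails, and correlators do not change when well separated groups of operators are moved independently in $t$. Second, the Lorentzian second-order radial equation built from $H$ has a light cone, which becomes exact as $a\to0$. Its solutions can be reconstructed from the fields inside the cone. Third, radial decay $t^{-\alpha}$ of a single correlator forces transverse decay $r^{-2\alpha}$, with no logarithm, and radial decay $\ee^{-\gamma t}$ forces a mass at least $\sqrt\gamma/v$ as $a\to0$.

We thus prove causal properties that the proposal of \cite{lp} calls for. We do not derive Einstein's equations, and our hypotheses exclude fermions.

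The method combines known tools. We pass to the Witten Laplacian on one-forms, as Helffer and Sj\"ostrand do \cite{hs}, and use the exponential weights of Combes, Thomas and Davies \cite{davies}. Gaussian bounds and finite propagation speed are classically related \cite{cgt}, and we use the theorem of Crouzeix and Palencia \cite{cp} to obtain both at once. The new step is a bound on the numerical range that requires no convexity, no gap and no small parameter.

Section 2 sets up the SD operator. Section 3 proves the main estimate, and section 4 applies it to bulk operators.

\section{Stochastic quantization}

Take a finite set of links $e$, each carrying a variable $U_e$ in a compact connected Riemannian manifold without boundary. Matter fields of this kind may be counted among the links. Let $S$ be a smooth real action and $\vev{\cdots}$ the normalized average with weight $\ee^{-S}$. Observables are smooth real functions of the $U_e$, and the support of an observable is the set of links on which it depends.

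We write $\nabla_e$ for the differential with respect to $U_e$. Norms and adjoints always refer to the vacuum average:
\begin{equation}
\|\cO\|^2=\vev{\cO^2},\qquad \|\nabla\cO\|^2=\sum_e\vev{|\nabla_e\cO|^2}.
\end{equation}
With the sign chosen to make it non-negative, the Fokker-Planck Hamiltonian is
\begin{equation}
H=\nabla^\dagger\nabla=\sum_e h_e,\qquad
h_e=-\Delta_e+\nabla_eS\cdot\nabla_e .
\end{equation}
Its ground state is the constant function, so $\cO(t)$ acting on the vacuum is the observable $\ee^{-tH}\cO$. The Markov semigroup $\ee^{-tH}$ contracts both $\sup|\cO|$ and $\vev{|\cO|}$. For a free scalar in four dimensions \cite{lp},
\begin{equation}
\vev{\phi(x,t)\phi(0,0)}=\frac{1-\ee^{-x^2/4t}}{4\pi^2x^2}.
\label{free}
\end{equation}

Our only further assumption concerns the mixed second derivatives of $S$. For vectors $X,X'$ tangent to two different links, suppose that
\begin{equation}
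|{\rm Hess}\,S(X,X')|\le M_{ee'}|X||X'|,\qquad M_{ee'}=M_{e'e},\quad M_{ee}=0 .
\label{mixed}
\end{equation}
We call a real function $\rho_e$ a {\it coordinate}, with spacing $a>0$ and velocity $v>0$, if
\begin{equation}
|\rho_e-\rho_{e'}|\le a\ \hbox{ when }M_{ee'}\ne0,\qquad
\frac12\sum_{e'}M_{ee'}(\rho_e-\rho_{e'})^2\le v^2\ \hbox{ for all }e .
\label{coord}
\end{equation}
If $\rho$ is a coordinate, so is $r-\rho$ for any constant $r$.

Let us compute $v$ for a closed connected gauge group $G\subset U(N)$ on a finite part of the cubic lattice, with free or fixed boundary links. The Wilson action and the metric on the Lie algebra are
\begin{equation}
S=\beta\sum_p\Re\,\Tr(1-U_p),\qquad |X|^2=\beta a^2\,\Tr X^\dagger X,
\qquad \beta=\frac{2Na^{d-4}}\lambda ,
\end{equation}
with $\Tr\,1=N$. This is the canonical normalization, in which a free transverse mode relaxes as $\ee^{-k^2t}$.

Two links share at most one plaquette. The mixed derivative of its action is $\pm\beta\,\Re\,\Tr(WXW'X')$, with $W,W'$ unitary. By the Cauchy-Schwarz inequality this is at most $|X||X'|/a^2$ in modulus. Hence $M_{ee'}=1/a^2$ for links in a common plaquette and $M_{ee'}=0$ otherwise. Both $N$ and $\lambda$ have dropped out.

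Take $\rho_e=n\cdot x_e$ plus a constant, where $x_e$ is the midpoint of the link and $n$ is a unit vector. A link in direction $\nu$ lies in two plaquettes for each $\mu\ne\nu$. In each of them the opposite link contributes $n_\mu^2$ to the sum in (\ref{coord}), and the two adjacent links together contribute $(n_\mu^2+n_\nu^2)/2$. Therefore
\begin{equation}
\frac12\sum_{e'}M_{ee'}(\rho_e-\rho_{e'})^2\le\frac32(1-n_\nu^2)+\frac{d-1}2\,n_\nu^2 ,
\end{equation}
and $v^2=3/2$ works in every direction when $d\le4$. One may also take $\rho_e$ to be the distance from $x_e$ to any given set, with $v^2=2(d-1)$.

With unequal spacings $a_\mu$, the same normalization gives $M=1/a_\mu^2$ for opposite links displaced in direction $\mu$, and $M=1/a_\mu a_\nu$ for adjacent links. If Euclidean time has spacing $\xi a$, the time coordinate has
\begin{equation}
v^2=\max\{1+\xi/2,\ (d-1)\xi/2\}.
\label{aniso}
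\end{equation}
This tends to the free value $1$ in the Hamiltonian limit $\xi\to0$, at every coupling.

Our bounds will be proportional to $\|\nabla\cO\|$. For a Wilson loop $\cO=N^{-1}\Re\,\Tr\,U_C$ that traverses $n$ links once each, Cauchy-Schwarz gives $\|\nabla\cO\|^2\le n\lambda a^{2-d}/2N^2$. The bounds therefore have the same order in $1/N$ as the fluctuations they control.

\subsection{The Schwinger-Dyson equations}

Integration by parts gives $\vev{h_e\cO}=0$ for every $e$ and $\cO$. When $\cO$ is the exponential of a sum of Wilson loops with sources, these are the second-order SD equations of \cite{lp}, one for each link. So $H$ and the SD operator are the same operator, written on observables or on sources. Each $h_e$ is gauge invariant, and the natural analogue of a Hamiltonian constraint with lapse $\ell$ is
\begin{equation}
H_\ell=\sum_e\ell_eh_e .
\end{equation}

To follow where an observable is located, we differentiate the evolution equation. Let $Q$ be the exterior derivative on configuration space, so that $Q=\nabla$ on functions. On one-forms define
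\begin{equation}
H_1=QQ^\dagger+Q^\dagger Q\ \ge\ 0 .
\label{pos}
\end{equation}
This operator is elliptic and self-adjoint, with discrete spectrum. Since $Q^2=0$ we have $\nabla H=H_1\nabla$. Expanding in eigenfunctions gives, for $F$ bounded on $[0,\infty)$,
\begin{equation}
\nabla F(H)\cO=F(H_1)\nabla\cO .
\label{inter}
\end{equation}

The Bochner-Weitzenb\"ock formula for the weight $\ee^{-S}$ reads $H_1=D^\dagger D+{\rm Ric}+{\rm Hess}\,S$, where $D$ is the Levi-Civita derivative. Let $P_e$ project a one-form onto its component along link $e$. The metric is a product, so $P_e$ is covariantly constant and commutes with $D^\dagger D$ and with Ric. It follows that
\begin{equation}
H_1=K+\sum_{e\ne e'}V_{ee'},\qquad [K,P_e]=0,\qquad
V_{ee'}=P_e({\rm Hess}\,S)P_{e'},\quad \|V_{ee'}\|\le M_{ee'} .
\label{split}
\end{equation}
The operator $K$ is unbounded and contains the fluctuations of the whole lattice, but it does not move the link label. The positivity (\ref{pos}) will let us avoid estimating it.

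\section{Relationship between SQ and causal propagation}

Fix a coordinate $\rho$, and let $\ee^{\kappa\rho}$ act on one-forms as $\sum_e\ee^{\kappa\rho_e}P_e$. For $\kappa>0$ put
\begin{equation}
\omega=\frac{2v}a\sinh\frac{\kappa a}2 ,\qquad c=1+\sqrt2 .
\end{equation}
Our main result is the following.

{\it Assume (\ref{mixed}) and (\ref{coord}). For every even entire function $f$ bounded in the strip $|\Im\,k|\le\omega$, and every observable $\cO$,}
\begin{equation}
\big\|\ee^{\kappa\rho}\,\nabla f(\sqrt H)\,\cO\big\|\ \le\
c\sup_{|\Im\,k|\le\omega}|f(k)|\ \big\|\ee^{\kappa\rho}\,\nabla\cO\big\| .
\label{main}
\end{equation}
{\it For stochastic evolution with $t\ge0$ the constant can be dropped:}
\begin{equation}
\big\|\ee^{\kappa\rho}\,\nabla\ee^{-tH}\cO\big\|\le\ee^{\omega^2t}\,\big\|\ee^{\kappa\rho}\,\nabla\cO\big\| .
\label{heat}
\end{equation}

To prove this, write $\theta=\kappa(\rho_e-\rho_{e'})$ for each pair of links. By (\ref{split}),
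\begin{equation}
B\equiv\ee^{\kappa\rho}H_1\ee^{-\kappa\rho}=K+\sum\ee^{\theta}V_{ee'} .
\end{equation}
Let $s$ be real. Since $V_{ee'}^\dagger=V_{e'e}$, the Hermitian part of $(1+is)B$ is
\begin{equation}
K+\sum(\cosh\theta+is\sinh\theta)V_{ee'}
=\ee^{is\kappa\rho}H_1\ee^{-is\kappa\rho}+\sum g(\theta)V_{ee'},
\label{herm}
\end{equation}
where $g(\theta)=\cosh\theta+is\sinh\theta-\ee^{is\theta}$. The first term on the right is unitarily equivalent to $H_1$, so it is non-negative. It has absorbed $K$ and every term of first order in $\theta$.

For the remainder, note that $g(0)=g'(0)=0$ and $g''-g=(1+s^2)\ee^{is\theta}$. Hence
\begin{equation}
g(\theta)=(1+s^2)\int_0^\theta\sinh(\theta-u)\,\ee^{isu}\,\dd u,\qquad
|g(\theta)|\le(1+s^2)(\cosh\theta-1).
\end{equation}
The function $(\cosh\theta-1)/\theta^2$ increases with $|\theta|$, so (\ref{coord}) gives
\begin{equation}
\sum_{e'}M_{ee'}(\cosh\theta-1)\le\frac{2v^2}{a^2}(\cosh\kappa a-1)=\omega^2 .
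\end{equation}
Now take the expectation of (\ref{herm}) in a smooth complex one-form $\eta$ of norm one, and use $2\|P_e\eta\|\|P_{e'}\eta\|\le\|P_e\eta\|^2+\|P_{e'}\eta\|^2$. Writing $(\eta,B\eta)=x+iy$, we find
\begin{equation}
x-sy\ \ge\ -(1+s^2)\,\omega^2\qquad\hbox{for all real }s .
\label{range}
\end{equation}

The one-form $\eta_t=\ee^{\kappa\rho}\nabla\ee^{-tH}\cO$ obeys $\dot\eta_t=-B\eta_t$. Equation (\ref{range}) with $s=0$ gives $\partial_t\|\eta_t\|^2\le2\omega^2\|\eta_t\|^2$, which proves (\ref{heat}).

Choosing instead $s=y/2\omega^2$ gives $x\ge y^2/4\omega^2-\omega^2$. The numerical range of $B$, that is the set of its normalized expectation values, therefore lies in the parabolic region
\begin{equation}
{\cal P}=\{k^2:\ |\Im\,k|\le\omega\}.
\end{equation}
The Crouzeix-Palencia theorem \cite{cp} states that, for any square matrix $T$ and polynomial $p$, the norm $\|p(T)\|$ is at most $1+\sqrt2$ times the maximum of $|p|$ on the numerical range of $T$. Taylor approximation extends this to the entire function $F$ defined by $F(k^2)=f(k)$.

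It remains to truncate. Let $\Pi_\Lambda$ project onto the eigenvectors of $K$ with eigenvalue at most $\Lambda$. It has finite rank and commutes with $\ee^{\kappa\rho}$. Put $H_\Lambda=\Pi_\Lambda H_1\Pi_\Lambda\ge0$. Then $\ee^{\kappa\rho}H_\Lambda\ee^{-\kappa\rho}=\Pi_\Lambda B\Pi_\Lambda$ is the direct sum of zero and a matrix with numerical range in $\cal P$. Since $0\in{\cal P}$,
\begin{equation}
\|\ee^{\kappa\rho}F(H_\Lambda)\ee^{-\kappa\rho}\|\le c\,\sup_{\cal P}|F| .
\end{equation}
Finite combinations of eigenvectors of $K$ form a core for $H_1$, because $H_1-K$ is bounded. On this core $H_\Lambda\eta\to H_1\eta$. So $H_\Lambda\to H_1$ in the strong resolvent sense. As $F$ is bounded and continuous on $[0,\infty)$, it follows that $F(H_\Lambda)\to F(H_1)$ strongly. The bound passes to the limit, and (\ref{inter}) completes the proof of (\ref{main}).

The exponent is the free one. For the nearest-neighbour free scalar $v=1$, and $H$ acts on linear observables as minus the lattice Laplacian. In infinite volume, with $\rho$ along an axis, Fourier transformation shows that the best factor in (\ref{heat}) is exactly $\ee^{\omega^2t}$.

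We shall use the estimates after optimizing over $\kappa$. For $r>0$,
\begin{equation}
\varepsilon(r,t)\equiv\inf_\kappa\ee^{-\kappa r+\omega^2t}
\le\exp\left(-\frac{r^2}{4v^2t+2ar/3}\right).
\label{eps}
\end{equation}
This follows from $\cosh x-1\le x^2/(2-2x/3)$ for $0\le x<3$, with $\kappa=r/(2v^2t+ar/3)$. For $r>vz>0$, the choice $\cosh(\kappa a/2)=r/vz$ gives
\begin{equation}
\delta(r,z)\equiv\inf_\kappa\ee^{-\kappa r+\omega z}
=\exp\left(-\frac2a\Big[r\,{\rm arccosh}\frac r{vz}-\sqrt{r^2-v^2z^2}\Big]\right).
\label{delta}
\end{equation}
The bracket is positive. Thus $\delta$ vanishes faster than any power of $a$ at each point outside the cone $r=vz$.

\section{Bulk operators}

Let us begin with the operators of \cite{lp}. A {\it cluster} is a collection of observables with $|\cO_i|\le1$, inserted at depths $0\le t_1\le\dots\le t_n\le T$. We associate to it
\begin{equation}
X=\ee^{-t_1H}\cO_1\ee^{-(t_2-t_1)H}\cO_2\cdots\ee^{-(t_n-t_{n-1})H}\cO_n,
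\qquad \sigma=\sum_i\|\nabla\cO_i\| ,
\end{equation}
so that $\vev X=\vev{\cO_1(t_1)\cdots\cO_n(t_n)}$. For a lapse $\ell_e(t)$ piecewise constant in $t$, define $X^\ell$ in the same way, using ordered exponentials of $H_{\ell(t)}$. We write $\nabla_{\ge r}$ for the part of $\nabla$ along links with $\rho_e\ge r$.

{\it Let the cluster be supported in $\rho\le0$, and let $r>0$. If $L^{-1}\le\ell_e\le L$ everywhere and $\ell_e=1$ for $\rho_e<r$, then}
\begin{equation}
\|\nabla_{\ge r}X\|\le\sigma\,\varepsilon(r,T),\qquad
\|X^\ell-X\|\le\sqrt{LT/2}\ \sigma\,\varepsilon(r,T).
\label{lapse}
\end{equation}
{\it Let $Y,\sigma'$ belong to a second cluster, supported in $\rho\ge r$, and let $Z$ belong to the union of the two. Let $Z^{(s)}$ be obtained by adding $s\ge0$ to the depths of the first cluster only, with all depths remaining in $[0,T]$. Then}
\begin{equation}
\vev{|Z-XY|}\le2T\sigma\sigma'\varepsilon(r,2T),\qquad
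|\vev{Z^{(s)}}-\vev Z|\le5T\sigma\sigma'\varepsilon(r,2T).
\label{fingers}
\end{equation}

For the proof, build $X$ from right to left. Start from the function $1$ at $u=0$, evolve by $\partial_uX_u=-HX_u$, and multiply by $\cO_i$ at $u=T-t_i$. Then $X_T=X$ and $|X_u|\le1$. By the Leibniz rule, an insertion increases $\|\ee^{\kappa\rho}\nabla X_u\|$ by at most $\|\nabla\cO_i\|$. Together with (\ref{heat}) this gives
\begin{equation}
\|\ee^{\kappa\rho}\nabla X_u\|\le\sigma\,\ee^{\omega^2T},\qquad 0\le u\le T .
\label{cluster}
\end{equation}
The first bound in (\ref{lapse}) follows, and it holds for every $X_u$.

Between insertions, $W_u=X^\ell_u-X_u$ obeys $\partial_uW_u=-H_\ell W_u+(H-H_\ell)X_u$. Completing the square,
\begin{equation}
\frac12\partial_u\|W_u\|^2=-\|\sqrt\ell\,\nabla W_u\|^2+\big(\nabla W_u,(1-\ell)\nabla X_u\big)
\le\frac L4\|\nabla_{\ge r}X_u\|^2,
\end{equation}
where we used $(1-\ell)^2/\ell\le L$. Insertions do not increase $\|W_u\|$, so integration gives the second bound in (\ref{lapse}).

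For two clusters, apply (\ref{cluster}) to $Y$ with the coordinate $r-\rho$. Cauchy-Schwarz gives
\begin{equation}
\vev{|\nabla X_u\cdot\nabla Y_u|}\le\inf_\kappa\ \ee^{-\kappa r}\,
\|\ee^{\kappa\rho}\nabla X_u\|\,\|\ee^{\kappa(r-\rho)}\nabla Y_u\|
\le\sigma\sigma'\varepsilon(r,2T).
\label{join}
\end{equation}
The product $\nabla X\cdot\nabla Y$ is the loop joining term of the SD operator. The difference $R_u=Z_u-X_uY_u$ starts at zero and is multiplied by the inserted observable at each insertion. In between it obeys
\begin{equation}
\partial_uR_u=-HR_u+2\,\nabla X_u\cdot\nabla Y_u .
\end{equation}
Since $\ee^{-uH}$ contracts $\vev{|R|}$, the first bound in (\ref{fingers}) follows from (\ref{join}).

Finally, the shift replaces $X$ by $\ee^{-sH}X$, and
\begin{equation}
\vev{(\ee^{-sH}X-X)\,Y}=-\int_0^s\dd s'\,\vev{\nabla\ee^{-s'H}X\cdot\nabla Y}.
\end{equation}
Each $\ee^{-s'H}X$ comes from a cluster with depths in $[0,T]$, so this is at most $T\sigma\sigma'\varepsilon(r,2T)$ in modulus. Adding the factorization errors for $Z$ and $Z^{(s)}$ proves the second bound in (\ref{fingers}).

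Equations (\ref{lapse}) and (\ref{fingers}) are the sense in which stochastic time is many-fingered. Stationarity only allows all operators to be moved together. Here any group of operators can be moved by itself, provided it is separated from the others by many times $\sqrt T$, and the slicing far from a group does not affect it. With one operator in each cluster, (\ref{fingers}) extends the Gaussian approach to the boundary correlator in (\ref{free}) to every coupling.

Since lengths scale as $\sqrt t$, it is natural to introduce a radial variable $z$ with the dimension of length, and an equation of second order in $z$. For $\nu>0$ consider
\begin{equation}
\left[z^2\partial_z^2-(d-1)z\partial_z\mp z^2H\right]\Phi_\mp=\Big(\nu^2-\frac{d^2}4\Big)\Phi_\mp .
\label{radial}
\end{equation}
The upper sign gives the wave equation of Euclidean AdS with $H$ in place of $-\partial_x^2$. The lower sign gives its continuation $z\to iz$, in which the radial evolution is Lorentzian. The standard integral representations of $K_\nu$ and $J_\nu$, applied on each eigenspace of $H$, give the solutions
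\begin{align}
\Phi_-(z)&=\frac{z^{d/2-\nu}}{\Gamma(\nu)}\int_0^\infty\dd u\,u^{\nu-1}\ee^{-u}\,\ee^{-z^2H/4u}\,\cO,\\
\Phi_+(z)&=z^{d/2+\nu}\int_0^1\dd u\,(1-u^2)^{\nu-1/2}\cos(uz\sqrt H)\,\cO .
\end{align}
Both are gauge invariant if $\cO$ is. The first is the extension of \cite{ext} applied to $H$. The second, with $-\partial_x^2$ in place of $H$, is the continuation of the smearing formula of \cite{hkll}.

For $\cO$ supported in $\rho\le0$, equations (\ref{heat}) and (\ref{eps}) and dominated convergence give
\begin{equation}
\limsup_{a\to0}\frac{\|\nabla_{\ge r}\Phi_-(z)\|}{z^{d/2-\nu}\|\nabla\cO\|}
\le\left(\frac{v^2z^2}{v^2z^2+r^2}\right)^{\nu}.
\end{equation}
Here $\lambda$, $N$, $\cO$ and the volume may depend on $a$ in any way. The power $(z/r)^{2\nu}$ is that of the weight which the AdS bulk-to-boundary propagator places beyond distance $r$.

For $\Phi_+$ there is a sharp cone. Up to a numerical factor and a power of $z$ it has the form
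\begin{equation}
\Phi=f(\sqrt H)\,\cO,\qquad f(k)=\int\cos(ks)\,\dd p(s),
\label{band}
\end{equation}
where $p$ is a probability measure on $[0,z]$. Let $H_{<r}=\sum_{\rho_e<r}h_e$ and $M_*=\max_e\sum_{e'}M_{ee'}$. For the Wilson action $M_*\le6(d-1)/a^2$.

{\it Let $\Phi$ be any operator of the form (\ref{band}), with $\cO$ supported in $\rho\le0$. If $r>a$ and $\cO'$ is supported in $\rho\ge r$, then}
\begin{align}
\|\nabla_{\ge r}\Phi\|&\le c\,\delta(r,z)\,\|\nabla\cO\|,\label{cone}\\
|\vev{\Phi\,\cO'}-\vev{\cO\,\cO'}|&\le\tfrac12c\,z^2\,\delta(r,z)\,\|\nabla\cO\|\,\|\nabla\cO'\|,\label{shell}\\
\|\Phi-f(\sqrt{H_{<r}})\,\cO\|&\le\tfrac16c\,M_*z^3\,\delta(r-a,z)\,\|\nabla\cO\| .\label{wedge}
\end{align}

Equation (\ref{cone}) is (\ref{main}) with $|f|\le\ee^{\omega z}$ in the strip. For (\ref{shell}) introduce
\begin{equation}
q(k)=\frac{1-f(k)}{k^2}=\int\dd p(s)\int_0^s(s-u)\cos(ku)\,\dd u .
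\end{equation}
This function is even and entire, and $|q|\le\frac12z^2\ee^{\omega z}$ in the strip. We have $\vev{(\cO-\Phi)\cO'}=(\nabla q(\sqrt H)\cO,\nabla\cO')$, so (\ref{shell}) follows by applying (\ref{main}) to $q$.

To prove (\ref{wedge}), let $\psi(s)=\cos(s\sqrt{H_{<r}})\cO$ for $0\le s\le z$. In this evolution the links with $\rho\ge r$ are parameters, on which $\psi$ depends smoothly. For each value of them, (\ref{mixed}) and (\ref{coord}) hold for the remaining links. We apply (\ref{main}) to those links, square, and average over the parameters:
\begin{equation}
\|\ee^{\kappa\rho}\nabla_{<r}\psi(s)\|\le c\,\ee^{\omega z}\|\nabla\cO\| .
\end{equation}
Differentiating the wave equation for $\psi$ with respect to a link with $\rho_e\ge r$ gives
\begin{equation}
(\partial_s^2+H_{<r})\nabla_e\psi=-\sum_{\rho_{e'}<r}V_{ee'}\nabla_{e'}\psi ,
\end{equation}
with vanishing initial data. Only links with $\rho_{e'}\ge r-a$ contribute on the right. Also $\|\sum V_{ee'}\|\le M_*$ and $|\sin(ks)/k|\le s$ for real $k$. Duhamel's formula therefore yields
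\begin{equation}
\|\nabla_{\ge r}\psi(s)\|\le\tfrac12s^2M_*\,c\,\ee^{-\kappa(r-a)+\omega z}\|\nabla\cO\| .
\label{leak}
\end{equation}
The difference $\chi=\cos(s\sqrt H)\cO-\psi$ also has vanishing initial data, and it obeys $(\partial_s^2+H)\chi=-\nabla^\dagger\nabla_{\ge r}\psi$. The operator $\sin(s\sqrt H)H^{-1/2}\nabla^\dagger$ has norm at most one, because $H=\nabla^\dagger\nabla$. Hence $\|\chi(s)\|$ is at most the integral of (\ref{leak}) from $0$ to $s$. Averaging over $p$ and optimizing over $\kappa$ proves (\ref{wedge}).

The operator $f(\sqrt{H_{<r}})\cO$ depends only on links with $\rho<r+a$, and it is gauge invariant when $\cO$ is. Its definition involves only the action in that region. Equation (\ref{wedge}) thus reconstructs the bulk operator at depth $z$ from the boundary fields within any distance greater than $vz$. The error is $\ee^{-{\rm const}/a}$ at finite $N$, which overcomes any power divergence of the composite operator $\cO$. By (\ref{shell}), a probe outside this region cannot distinguish $\Phi$ from $\cO$.

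The same cone governs propagation between two depths $z,z'>0$. Rescaling by a power of $z$ brings the Lorentzian equation (\ref{radial}) to the form $f''+(k^2+w(z))f=0$ on the eigenspace $H=k^2$. For initial data independent of $k$, Duhamel's formula and Gronwall's inequality give $|f|\le C\ee^{\omega|z-z'|}$ in the strip, with $C$ independent of $\omega$. By (\ref{main}), data at depth $z'$ then reach a distance $r$ at depth $z$ with amplitude at most $cC\,\delta(r,|z-z'|)$.

Let us turn to cluster decomposition and the renormalization group. Write
\begin{equation}
C_\cO(t)=\vev{\cO\,\ee^{-tH}\cO}_c=\int\ee^{-tE}\,\dd\mu_\cO(E),
\end{equation}
where the subscript denotes the connected part and $\mu_\cO$ is a positive measure. Equation (\ref{shell}) and Cauchy-Schwarz give, for every $f$ of the form (\ref{band}),
\begin{equation}
|\vev{\cO\cO'}_c|\le
\Big(\int|f(\sqrt E)|\,\dd\mu_\cO\int|f(\sqrt E)|\,\dd\mu_{\cO'}\Big)^{1/2}
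+\tfrac12c\,b\,z^2\,\delta(r,z),
\label{spec}
\end{equation}
with $b=\sup|\nabla\cO|\,\sup|\nabla\cO'|$. This remains true in any infinite volume limit in which the correlators converge. Indeed the measures have bounded mass and bounded first moment $\|\nabla\cO\|^2$, so they converge weakly, and $f$ is bounded and continuous.

{\it Let $\cO$ and $\cO'$ be supported in $\rho\le0$ and $\rho\ge r>a$, in finite volume or in such a limit. If $C_\cO(t)$ and $C_{\cO'}(t)$ are at most $At^{-\alpha}$ for all $t>0$, with $\alpha>0$, then for any integer $n>2\alpha$}
\begin{equation}
|\vev{\cO\cO'}_c|\le\frac{\ee\,nA}{n-2\alpha}\Big(\frac{2nv}r\Big)^{2\alpha}
+\frac{b\,r^2}{v^2}\,\ee^{-0.47\,r/a}.
\label{power}
\end{equation}
{\it If they are at most $A\ee^{-\gamma t}$ for all $t\ge0$, with $\gamma>0$, then}
\begin{equation}
|\vev{\cO\cO'}_c|\le\Big(2A+\frac{c\,b\,r^2}{2v^2}\Big)\ee^{-mr},\qquad
m=\sup_\kappa\frac{\kappa\sqrt\gamma}{\omega+\sqrt\gamma}\,.
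\label{mass}
\end{equation}

For (\ref{power}) take $f(k)=[\sin(zk/n)/(zk/n)]^n$. It has the form (\ref{band}), being the characteristic function of a sum of $n$ independent variables uniform on $[-z/n,z/n]$. With $E_0=n^2/z^2$ we have $|f(\sqrt E)|\le\min\{1,(E_0/E)^{n/2}\}$. Also $\mu([0,E])\le\ee\,C(1/E)\le\ee AE^\alpha$ for both measures. Therefore
\begin{equation}
\int|f(\sqrt E)|\,\dd\mu\le\frac n2E_0^{n/2}\int_{E_0}^\infty\frac{\mu([0,E])}{E^{n/2+1}}\,\dd E
\le\frac{\ee\,nA}{n-2\alpha}E_0^\alpha .
\end{equation}
Now set $z=r/2v$. The choice $\kappa=1/a$ gives $\delta\le\ee^{-(1-\sinh\frac12)r/a}\le\ee^{-0.47r/a}$, and (\ref{power}) follows.

For (\ref{mass}) take $f(k)=\cos(z\sqrt{k^2-\gamma})/\cosh(z\sqrt\gamma)$, a continuous version of the Chebyshev polynomial used in \cite{gh}. Its numerator $y(z)$ satisfies
\begin{equation}
y(z)=\cos kz+\gamma\int_0^z\frac{\sin k(z-s)}k\,y(s)\,\dd s .
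\end{equation}
Both $\cos ks$ and $\sin(ks)/k$ are Fourier transforms of positive even measures on $[-s,s]$. By iteration, $y(z)$ is the transform of such a measure on $[-z,z]$. Since $f(0)=1$, the function $f$ has the form (\ref{band}). The spectral measures have mass at most $A$ and are supported in $E\ge\gamma$, where $|f|\le2\ee^{-z\sqrt\gamma}$. Choosing $z=\kappa r/(\omega+\sqrt\gamma)\le r/v$ makes $\ee^{-\kappa r+\omega z}=\ee^{-z\sqrt\gamma}$, and (\ref{spec}) gives (\ref{mass}).

When $a\sqrt\gamma/v$ is small, the choice $\kappa a=(a\sqrt\gamma/v)^{1/3}$ shows that
\begin{equation}
m=\frac{\sqrt\gamma}v\Big[1-O\big((a\sqrt\gamma/v)^{2/3}\big)\Big].
\end{equation}
By (\ref{aniso}), the bound on the decay rate in Euclidean time becomes $\sqrt\gamma$ in the Hamiltonian limit. A free massive field saturates it. Likewise (\ref{free}) saturates the exponent in (\ref{power}), with $\alpha=1$. Both statements use only the correlators of the operators in question, so they are unaffected by slow modes to which these operators do not couple.

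If a correlator falls as $r^{-2\Delta}$, equation (\ref{power}) forbids radial decay $t^{-\alpha}$ with $\alpha>\Delta$. This gives a precise form to the expectation in \cite{lp} that a massless theory clusters radially by a power. It also fixes a sign left open there. At a fixed point obeying dynamic scaling one has $\alpha=2\Delta/(2+\eta_\omega)$, where $\eta_\omega$ is the anomalous dimension of the stochastic time scale \cite{zj}. Hence $\eta_\omega\ge0$, the counterpart for these theories of the bound in \cite{msw}.

It was also stated in \cite{lp} that a mass gap implies exponential radial decay. This converse of (\ref{mass}) needs further hypotheses. In non-compact Maxwell theory on the two-dimensional lattice the plaquette fields are independent Gaussians, so the correlation length is zero. Yet $H$ acts on them as minus the lattice Laplacian, and
\begin{equation}
C(t)/C(0)=\big[\ee^{-2t/a^2}I_0(2t/a^2)\big]^2\sim\frac{a^2}{4\pi t}.
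\end{equation}

\section{Conclusions and further discussion}

We have shown that the SD operator of a lattice gauge theory carries a causal structure in one more dimension, at every coupling and every $N$. It gives a many-fingered time for separated operators, a light cone for second-order radial evolution, and bulk operators that are reconstructed from a finite boundary region. Only the locality of the action and the positivity of $H_1$ were needed. If depth is measured by size, as the UV/IR relation suggests, then depth grows at most as $\sqrt t$. The identification $t=z$, used in \cite{sq,alb} for actions derived from the bulk, is then unavailable for a microscopic action of our class.

The full identification proposed in \cite{lp} remains open. We have not shown that the $h_e$ close into the constraint algebra of gravity. On composite operators $H$ differs from $-\partial_x^2$, so the solutions of (\ref{radial}) need not be the supergravity fields of a given dual. Fermions and non-compact charged scalars fall outside our hypotheses, and with them ${\cal N}=4$ Yang-Mills theory.

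Our estimates also refer to the bare stochastic time. No renormalization of that time is needed for Yang-Mills theory in two and three dimensions \cite{cchs}. Where one is needed, the bounds remain true but need not be saturated. It would be interesting to find the corresponding cone for renormalized time, and to decide whether $v^2=3/2$ can be lowered to $1$ on the isotropic lattice.

\end{document}
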